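\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QM}{\mathcal{Q}\mathfrak{M}}
\newcommand{\FC}{\mathfrak{FC}}
\newcommand{\be}{\mathbf{1}}
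\newcommand{\bt}{\boxtimes}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Drinfeld centers and Witt classes by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davydov, M\"uger, Nikshych and Ostrik proved that fusion categories are equivalent to
non-degenerate braided fusion categories equipped with a Lagrangian algebra, and that every Witt
class has a unique completely anisotropic representative. We deduce both theorems from a short
lemma on braided functors and one computation of Frobenius-Perron dimensions.
\end{abstract}
\maketitle

\section{Introduction}

The Drinfeld center turns a fusion category into a braided one, and many questions about fusion
categories are easier to study there. It is natural to ask which braided fusion categories arise
in this way, and what remains of the others once centers are declared trivial. Both questions were
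answered in \cite{DMNO}. The first main result of that paper says that the centers are exactly the
non-degenerate categories with a {\em Lagrangian algebra}, and that this gives a 2-equivalence
between fusion categories and {\em quantum Manin pairs}. The second says that each class in the
{\em Witt group} has exactly one {\em completely anisotropic} representative. We give simpler
proofs of both (Theorems~\ref{manin} and~\ref{aniso}).

In \cite{DMNO} the first result rests on the full faithfulness of braided functors out of a
non-degenerate category, which is proved by means of module endofunctors and dyslectic modules.
The second rests on Schauenburg's description of the center of a category of modules \cite{Sch},
together with Morita invariance of the center for multi-fusion categories. The non-degeneracy of
$\Z(\A)$ and the factorization $\Z(\C)\simeq\C\bt\C^\rev$ are quoted from \cite{Mu,DGNO}.
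Later work extends the theory to non-semisimple categories, which we do not treat.
Shimizu and Yadav \cite{SY1,SY2} study dyslectic modules in that setting; in \cite{SY2} they find
the dimension of the category of such modules from factorizability of the center and a
dimension formula for centralizers. Ostrik and Utiralova \cite[Section 5]{OU} extend the results
on Witt classes, by embedding a commutative algebra of a center into the Lagrangian algebra of a
Morita equivalent category.

Our proof uses none of these results. Full faithfulness is obtained directly from Schur's lemma
(Lemma~\ref{embed}). The rest comes from one formula (Proposition~\ref{count}): if $M$ is a
connected \'etale algebra in $\Z(\A)$, then each diagonal component of the multi-fusion category of
$M$-modules in $\A$ has Frobenius-Perron dimension
\[
\FPdim(\A)/\FPdim(M).
\]
We apply it to three algebras. A Lagrangian algebra of $\C$, placed in $\Z(\C)$, shows that $\C$ is
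a center. The algebra attached to a central functor shows that centers are non-degenerate and that
anisotropic representatives exist. A Lagrangian algebra in a tensor factor shows that this factor
can be cancelled, which gives uniqueness. Beyond the basic formalism of tensor categories we quote
two facts from \cite{ENO}, stated in Section~\ref{quoted}. The original proof uses both of them too.

Several ideas are borrowed. From \cite{DMNO} we keep the recognition of a center by full
faithfulness and equality of dimensions, the use of modules over a Lagrangian algebra for
cancellation, and the last step of the uniqueness proof. Lemma~\ref{dictionary} is the known
correspondence between algebras and functors (\cite[Lemma 3.5]{DMNO}, \cite{BN}), and we include
a proof. The technique of comparing Perron-Frobenius eigenvectors comes from
\cite[Section 8]{ENO}. What we add is the direct proof of Lemma~\ref{embed} and the observation that
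the elementary count above can replace the structure theory.

\section{Preliminaries}

We fix an algebraically closed field $\kk$ of characteristic zero and use the terminology of
\cite{EGNO}. Associativity constraints and tensor structures of functors are suppressed.

\subsection{Fusion categories}\label{fusion}

Let $\A$ be a fusion category and let $\cO(\A)$ be its set of simple objects. Recall that $\FPdim$
is the only ring homomorphism $K(\A)\to\mathbb R$ that is positive on non-zero objects. Its values
on such objects are at least $1$, and tensor functors between fusion categories preserve it.
The regular element $R_\A=\sum_{X\in\cO(\A)}\FPdim(X)[X]$ satisfies $[V]R_\A=\FPdim(V)R_\A$, and
$\FPdim(\A)=\FPdim(R_\A)$.

The {\em image} of a tensor functor $F:\A\to\B$ consists of the direct summands of the objects
$F(X)$, and $F$ is {\em surjective} if its image is $\B$. By rigidity, $F$ is fully faithful if and
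only if $\Hom(F(X),\be)=0$ for all simple $X\not\cong\be$. In that case $\FPdim(\A)\le\FPdim(\B)$,
with equality exactly when $F$ is an equivalence.

In a multi-fusion category $\T$ the unit is a sum of pairwise non-isomorphic simple objects $e_i$,
and $\T=\bigoplus\T_{ij}$ with $\T_{ij}=e_i\ot\T\ot e_j$, see \cite[Section 4.3]{EGNO}.
Each $\T_{ii}$ is a fusion category with unit $e_i$. For $0\ne N\in\T_{ij}$ we have
$N^*\in\T_{ji}$, and coevaluation and evaluation give
\begin{equation}\label{duals}
e_i\subset N\ot N^*,\qquad e_j\subset N^*\ot N.
\end{equation}

\subsection{Braided categories and central functors}

Let $\C$ be a braided fusion category with braiding $c$. We write $\C^\rev$ for the same category
with the braiding $c_{Y,X}^{-1}$. Objects $X,Y$ {\em centralize} each other if
$c_{Y,X}c_{X,Y}=\id$. The category $\C$ is {\em non-degenerate} if only multiples of $\be$
centralize all of $\C$. A product $\C\bt\D$ is non-degenerate if and only if both factors are.
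Two braided functors $\C\to\E$ and $\D\to\E$ whose images centralize each other combine, by the
tensor product, into a braided functor $\C\bt\D\to\E$.

An object $X$ of the center $\Z(\A)$ carries a half-braiding $\sigma_{X,V}:X\ot V\to V\ot X$,
natural and multiplicative in $V\in\A$. The braiding of $\Z(\A)$ is $\sigma_{X,Y}$.
The rules $\sigma_{X,V}=c_{X,V}$ and $\sigma_{X,V}=c_{V,X}^{-1}$ embed $\C$ and $\C^\rev$ in
$\Z(\C)$, and the two images centralize each other.

A {\em central functor} is a tensor functor $F:\C\to\A$ together with a braided lift
$F':\C\to\Z(\A)$. We write $\sigma_{X,V}$ for the half-braiding of $F'(X)$, so that
$\sigma_{X,F(Y)}=F(c_{X,Y})$. Naturality in $V$ gives
\begin{equation}\label{slide}
(f\ot\id)\,F(c_{X,Y})=\id\ot f\qquad\text{for all } f:F(Y)\to\be .
\end{equation}

\subsection{Separable algebras and two quoted results}\label{quoted}

An algebra is {\em separable} if its multiplication has a section as a map of bimodules. Then every
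module is a summand of a free module, hence projective, and the category of modules is semisimple.
A commutative separable algebra $A$ in a braided fusion category is called {\em \'etale}. It is
{\em connected} if $\dim\Hom(\be,A)=1$. We denote multiplications by $\mu$ and units by $u$.

For any fusion category $\A$ the following hold.
\begin{enumerate}
\item[(F1)] If the category of right modules over an algebra in $\A$ is semisimple, then so is the
category of bimodules. In particular the algebra is separable.
See \cite[Theorem 2.16]{ENO} and \cite[Remark 4.2]{O}.
\item[(F2)] $\Z(\A)$ is a fusion category and $\FPdim(\Z(\A))=\FPdim(\A)^2$.
See \cite[Theorem 2.15, Proposition 8.12]{ENO}.
\end{enumerate}

\section{\'Etale algebras and central functors}

\subsection{Functors out of a non-degenerate category}

\begin{lemma}\label{embed}
Let $G:\C\to\D$ be a braided tensor functor between braided fusion categories. If $\C$ is
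non-degenerate, then $G$ is fully faithful.
\end{lemma}

\begin{proof}
Let $X$ be simple and let $f:G(X)\to\be$ be non-zero. For $Y\in\C$ put
$\delta=c_{Y,X}c_{X,Y}-\id_{X\ot Y}$. Naturality of the braiding of $\D$ with respect to $f$ gives
$(f\ot\id)G(\delta)=0$. So the morphism $\delta^\flat:X\ot Y\ot{}^*Y\to X$ that corresponds to
$\delta$ by duality satisfies $f\,G(\delta^\flat)=0$. If $\delta^\flat$ were non-zero, it would be a
split epimorphism because $X$ is simple, and $f$ would vanish. Hence $\delta=0$ for every $Y$, and
$X\cong\be$.
\end{proof}

Together with (F2), this gives our criterion for being a center.

\begin{corollary}\label{recognize}
Let $\C$ be non-degenerate and let $F:\C\to\A$ be a central functor. Then $F'$ is fully faithful.
If $\FPdim(\C)=\FPdim(\A)^2$, then $F':\C\to\Z(\A)$ is a braided equivalence. \qed
\end{corollary}

\subsection{Modules over an \'etale algebra in the center}

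Let $\A$ be a fusion category and let $M$ be an \'etale algebra in $\Z(\A)$. We recall the usual
tensor structure on the category $\T=\A_M$ of right $M$-modules in $\A$, cf.\ \cite{P,Sch}.
A module $N$ with action $\rho_N$ is a bimodule with left action $\lambda_N=\rho_N\sigma_{M,N}$,
and the tensor product is $\ot_M$. The free module functor $\Phi(V)=V\ot M$ is a tensor functor, and
\begin{equation}\label{free}
\Phi(V)\ot_MN=V\ot N,\qquad N\ot_M\Phi(V)=N\ot V,
\end{equation}
where $M$ acts on $N\ot V$ by $(\rho_N\ot\id)(\id\ot\sigma_{M,V}^{-1})$.
Every module is a summand of a free one, so $\T$ is semisimple and rigid, with finitely many simple
objects. It is thus a multi-fusion category with unit $M=\bigoplus e_i$. The numbering of the
summands is arbitrary.

\begin{proposition}\label{count}
Suppose that $M$ is connected as an algebra in $\Z(\A)$. Then:
\begin{enumerate}
\item[(i)] $\FPdim(\T_{11})=\FPdim(\A)/\FPdim(M)$;
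\item[(ii)] if a fusion subcategory $\C\subset\Z(\A)$ centralizes $M$, then
$X\mapsto\Phi(X)\ot_Me_1$ is a central functor $\C\to\T_{11}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We write products in $K(\T)\ot\mathbb R$ by juxtaposition. Let $d$ be the linear function on
this ring that sends a module to the Frobenius-Perron dimension of its underlying object. Put
$m_j=d(e_j)$, $\Delta=\FPdim(\A)$ and $Q=\Phi(R_\A)$. From $\Hom_\T(\Phi(V),N)=\Hom_\A(V,N)$,
the property of $R_\A$, and \eqref{free} we get
\[
Q=\sum_{N\in\cO(\T)}d(N)\,N,\qquad Q^2=\Delta Q,\qquad d(Qx)=d(xQ)=\Delta\,d(x).
\]

{\em Step 1: all the categories $\T_{1j}$ are non-zero.} Let $J=\{j:\T_{1j}\ne0\}$. If
$\T_{jk}\neq0$, then \eqref{duals} shows that $j\in J$ if and only if $k\in J$. So the projection
$p$ of $M$ onto $\bigoplus_{j\in J}e_j$ satisfies $p\ot_M\id_N=\id_N\ot_Mp$ for all $N\in\T$.
Take $N=V\ot M$ and precompose with $\id_V\ot u$. The result is
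$\sigma_{M,V}(pu\ot\id_V)=\id_V\ot pu$, which says that $pu:\be\to M$ is a morphism in $\Z(\A)$.
Since $M$ is connected, $pu$ is a multiple of $u$. Hence the non-zero idempotent $p$ is a scalar,
and $p=\id$.

{\em Step 2: for $N\in\T_{ij}$ and $P\in\T_{jk}$ we have}
\begin{equation}\label{PF}
QN=\frac{d(N)}{m_j}\,Qe_j,\qquad d(NP)=\frac{d(N)\,d(P)}{m_j}.
\end{equation}
If $N_1,N_2$ are simple objects of $\bigoplus_i\T_{ij}$, then $N_2$ occurs in $(N_2N_1^*)N_1$ by
\eqref{duals}. Every simple object occurs in $Q$, so left multiplication by $Q$ has a strictly
positive matrix on the span of these objects. For $N\ne0$, both $QN$ and $Qe_j$ are positive
eigenvectors of this matrix, because $Q^2=\Delta Q$. By the Perron-Frobenius theorem they are
proportional, and applying $d$ gives the ratio. For the second formula, multiply the first by $P$ on
the right and apply $d$.

{\em Step 3.} By \eqref{PF}, $d/m_1$ is a positive ring homomorphism on $K(\T_{11})$, so it is the
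Frobenius-Perron dimension of that ring. Thus $d(e_1Qe_1)=m_1^2\FPdim(\T_{11})$. Choose
$0\ne N\in\T_{1j}$. Applying $d$ to
\[
(e_1Qe_1)N=e_1QN=\frac{d(N)}{m_j}\,e_1Qe_j
\]
gives $d(e_1Qe_j)=m_1m_j\FPdim(\T_{11})$. Summing over $j$, we obtain
\[
\Delta\,m_1=d(e_1Q)=m_1\FPdim(M)\FPdim(\T_{11}).
\]

(ii) For $X\in\C$ we have $\sigma_{M,X}^{-1}=\sigma_{X,M}$. So naturality of $\sigma_{X,-}$ with
respect to $\rho_N$ says that $\sigma_{X,N}:X\ot N\to N\ot X$ is a map of modules. By \eqref{free}
it is an isomorphism $\Phi(X)\ot_MN\to N\ot_M\Phi(X)$, natural in $N$. For $N=\Phi(V)$ it equals
$\Phi(\sigma_{X,V})$. The axioms of a half-braiding and of a braided tensor functor may be checked on
free modules, so we obtain a braided tensor functor $\C\to\Z(\T)$. An object of $\Z(\T)$ commutes
with every $e_i$ and therefore lies in $\bigoplus_i\T_{ii}$. Taking its component in $\T_{11}$ is a
braided tensor functor $\Z(\T)\to\Z(\T_{11})$.
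\end{proof}

Now let $A$ be a connected \'etale algebra in a braided fusion category $\C$. We apply the
proposition to $M=A\in\C^\rev\subset\Z(\C)$. The unit of $\C_A$ is simple, since its endomorphism
space is $\Hom_\C(\be,A)$, and $\C\subset\Z(\C)$ centralizes $M$. This gives the following.

\begin{corollary}\label{CA}
The category $\C_A$ is a fusion category of dimension $\FPdim(\C)/\FPdim(A)$, and
$F_A:\C\to\C_A$, $X\mapsto X\ot A$, is a surjective central functor. \qed
\end{corollary}

\subsection{The algebra of a central functor}

Let $F:\C\to\A$ be a central functor. Let $L\in\C$ represent the functor $X\mapsto\Hom(F(X),\be)$,
with universal morphism $\eps:F(L)\to\be$. By rigidity we have bijections
\begin{equation}\label{proj}
\Hom_\C(X,Y\ot L)\xrightarrow{\ \sim\ }\Hom_\A(F(X),F(Y)),\qquad
f\mapsto\hat f=(\id\ot\eps)F(f).
\end{equation}
In particular, {\em the morphisms $F(X)\to F(Y)$ are generated, under composition and tensor
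product, by $\eps$ and the morphisms coming from $\C$.}

\begin{lemma}\label{dictionary}
There is a unique algebra structure on $L$ for which $\eps$ is a homomorphism, and it is connected
\'etale. The category $\C_L$ is tensor equivalent to the image of $F$. For $F=F_A$ we have $L=A$ as
an algebra.
\end{lemma}

\begin{proof}
We must define $\mu$ and $u$ by $\eps F(\mu)=\eps\ot\eps$ and $\eps F(u)=\id$. The algebra axioms
follow from the universal property, and $\Hom(\be,L)=\End(\be)=\kk$. By \eqref{slide},
$\eps F(\mu c_{L,L})=(\eps\ot\eps)F(c_{L,L})=\eps\ot\eps$, so $L$ is commutative.

Identify module maps $X\ot L\to Y\ot L$ with morphisms $f:X\to Y\ot L$. The composition and the
tensor product of module maps become
\[
(\id\ot\mu)(g\ot\id)f\qquad\text{and}\qquad
(\id\ot\mu)(\id\ot c_{Y_2,L}^{-1}\ot\id)(f_1\ot f_2),
\]
where $f_i:X_i\to Y_i\ot L$. The bijection \eqref{proj} sends the first to $\hat g\hat f$. By
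\eqref{slide} it sends the second to $\hat f_1\ot\hat f_2$. So $X\ot L\mapsto F(X)$ is a fully
faithful tensor functor on free modules.

If $X$ is the sum of all simple objects of $\C$, then $X\ot L$ is a projective generator of $\C_L$
whose endomorphism algebra $\End(F(X))$ is semisimple. Hence $\C_L$ is semisimple, and $L$ is
separable by (F1). Passing to direct summands gives the required equivalence.

For $F=F_A$ the representing object is $A$, and $\eps$ is the module map corresponding to
$\id_A:A\to\be\ot A$. By the tensor product formula above, $\eps\ot\eps$ corresponds to the original
multiplication of $A$.
\end{proof}

\subsection{The subcategory $\A^0$}

With $F$, $L$ and $\eps$ as above, let $\A^0\subset\A$ be the full subcategory of objects $V$ such
that
\begin{equation}\label{A0}
(\id_V\ot\eps)\,\sigma_{L,V}=\eps\ot\id_V .
\end{equation}

\begin{lemma}\label{dimA0}
If $F'$ is fully faithful, then $\A^0$ is a fusion subcategory of dimension $\FPdim(\A)/\FPdim(L)$.
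\end{lemma}

\begin{proof}
The \'etale algebra $M=F'(L)$ is connected in $\Z(\A)$, since $F'$ is fully faithful. The
homomorphism $\eps$ makes $\be$ a simple quotient module of $M$, which we take as $e_1$. For
$N\in\A_M$, the objects $N\ot_Me_1$ and $e_1\ot_MN$ are the cokernels of $\rho_N-\id\ot\eps$ and
$\lambda_N-\eps\ot\id$. So $\T_{11}$ consists of the modules with $\rho_N=\id\ot\eps$ and
$\lambda_N=\eps\ot\id$, and $\ot_M$ agrees with $\ot$ on them. Since $\lambda_N=\rho_N\sigma_{M,N}$,
this means that $\T_{11}=\A^0$. Apply Proposition~\ref{count}(i).
\end{proof}

\begin{corollary}\label{center}
Let $\A$ be a fusion category and let $L$ be the algebra of the forgetful functor $\Z(\A)\to\A$.
This functor is surjective, $\FPdim(L)=\FPdim(\A)$, and $\Z(\A)$ is non-degenerate.
\end{corollary}

\begin{proof}
Let $\B$ be the image. By (F2), Corollary~\ref{CA} and Lemma~\ref{dictionary} we have
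$\FPdim(L)=\FPdim(\A)^2/\FPdim(\B)$. The lift of the forgetful functor is the identity, so
Lemma~\ref{dimA0} gives
\[
1\le\FPdim(\A^0)=\FPdim(\B)/\FPdim(\A)\le1 .
\]
Hence $\B=\A$, $\A^0=\Vect$, and $\FPdim(L)=\FPdim(\A)$.

Suppose that $X$ centralizes $\Z(\A)$. Then $\sigma_{L,X}=\sigma_{X,L}^{-1}$, so \eqref{slide}
implies \eqref{A0} for $X$. The underlying object of $X$ is therefore a multiple of $\be$, and
$\sigma_{X,Y}=\sigma_{Y,X}^{-1}$ is the trivial isomorphism for all $Y\in\Z(\A)$. By surjectivity the
whole half-braiding of $X$ is trivial.
\end{proof}

\section{Quantum Manin pairs}

\begin{definition}
A connected \'etale algebra $A$ in a non-degenerate braided fusion category $\C$ is {\em Lagrangian}
if $\FPdim(A)^2=\FPdim(\C)$. In this case $(\C,A)$ is called a {\em quantum Manin pair}.
\end{definition}

These pairs are the objects of a 2-groupoid $\QM$. A 1-morphism $(\C_1,A_1)\to(\C_2,A_2)$ consists
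of a braided equivalence $G$ and an algebra isomorphism $\phi:G(A_1)\to A_2$. A 2-morphism
$(G,\phi)\to(\tilde G,\tilde\phi)$ is a tensor isomorphism $\alpha:G\to\tilde G$ with
$\tilde\phi\,\alpha_{A_1}=\phi$. Let $\FC$ be the 2-groupoid of fusion categories, tensor
equivalences and tensor isomorphisms. Transport of modules along $(G,\phi)$ makes
$(\C,A)\mapsto\C_A$ a 2-functor $\QM\to\FC$.

\begin{theorem}[{\cite[Section 4.1]{DMNO}}]\label{manin}\leavevmode
\begin{enumerate}
\item[(i)] A braided fusion category is equivalent to the center of a fusion category if and only if
it is non-degenerate and has a Lagrangian algebra. For every quantum Manin pair $(\C,A)$, the
functor $F_A':\C\to\Z(\C_A)$ is a braided equivalence.
\item[(ii)] The 2-functor $\QM\to\FC$ is a 2-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a quantum Manin pair, Corollary~\ref{CA} gives $\FPdim(\C_A)^2=\FPdim(\C)$. So $F_A'$ is an
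equivalence by Corollary~\ref{recognize}. Conversely, $(\Z(\A),L)$ is a quantum Manin pair by
Corollary~\ref{center} and (F2).

(ii) We have $\Z(\A)_L\simeq\A$ by Lemma~\ref{dictionary} and Corollary~\ref{center}, so the
2-functor is essentially surjective. The comparison of morphisms is formal. Fix pairs $(\C_i,A_i)$,
$i=1,2$, with free module functors $F_i:\C_i\to\A_i=(\C_i)_{A_i}$ and universal morphisms $\eps_i$.
Let $\G$ be the groupoid of triples $(G,\Psi,\theta)$, where $G:\C_1\to\C_2$ is a braided
equivalence, $\Psi:\A_1\to\A_2$ is a tensor equivalence, and $\theta:F_2G\to\Psi F_1$ is a tensor
isomorphism. Its morphisms are pairs of tensor isomorphisms $\alpha:G\to\tilde G$ and
$\beta:\Psi\to\tilde\Psi$ with
\begin{equation}\label{square}
\tilde\theta_X\,F_2(\alpha_X)=\beta_{F_1(X)}\,\theta_X .
\end{equation}
A 1-morphism $(G,\phi)$ gives a triple in which $\Psi$ is transport of modules and
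$\theta_X=\id\ot\phi^{-1}$. So our 2-functor acts on morphisms as a composite
\[
\Hom_{\QM}\big((\C_1,A_1),(\C_2,A_2)\big)\to\G\to\Hom_{\FC}(\A_1,\A_2).
\]
We check that both arrows are equivalences.

Given a triple, both $(G(A_1),\Psi(\eps_1)\theta_{A_1})$ and $(A_2,\eps_2)$ represent
$\Hom(F_2(-),\be)$. By Lemma~\ref{dictionary} there is a unique algebra isomorphism
$\phi:G(A_1)\to A_2$ with $\eps_2F_2(\phi)=\Psi(\eps_1)\theta_{A_1}$. For the triple attached to a
1-morphism, this is the original $\phi$. Given two triples and $\alpha$, equation \eqref{square}
defines $\beta$ on free modules, compatibly with tensor products and with morphisms from $\C_1$. By
\eqref{proj}, $\beta$ is natural if and only if it is compatible with $\eps_1$, that is, if and only
if $\tilde\phi\,\alpha_{A_1}=\phi$. It then extends uniquely to direct summands. Thus
$(G,\Psi,\theta)\mapsto(G,\phi)$ is a fully faithful left inverse of the first arrow, which is
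therefore an equivalence.

By (i), every $\Psi$ occurs in a triple, with $G=(F_2')^{-1}\Z(\Psi)F_1'$. Given two triples and
$\beta$, equation \eqref{square} prescribes $F_2(\alpha)$ to be a certain tensor isomorphism
$\gamma:F_2G\to F_2\tilde G$. Naturality of $\gamma$ with respect to $c_{X,Y}$ gives, for
$V=F_2G(Y)$,
\[
(\gamma_Y\ot\gamma_X)\,\sigma_{G(X),V}
=\sigma_{\tilde G(X),F_2\tilde G(Y)}\,(\gamma_X\ot\gamma_Y)
=(\gamma_Y\ot\id)\,\sigma_{\tilde G(X),V}\,(\gamma_X\ot\id).
\]
Since $\gamma_Y$ is invertible and $F_2G$ is surjective, $\gamma_X$ is a morphism in $\Z(\A_2)$
(this observation also appears in \cite[Section 2]{SY3}). As $F_2'$ is fully faithful,
$\gamma=F_2(\alpha)$ for a unique tensor isomorphism $\alpha$. So the second arrow is an equivalence.
\end{proof}

\section{The Witt group}

\subsection{Witt equivalence}

Let $\A_1,\A_2$ be fusion categories and let $\C$ be non-degenerate. By Corollaries~\ref{recognize}
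and~\ref{center}, the canonical braided functors are equivalences
\begin{equation}\label{products}
\Z(\A_1)\bt\Z(\A_2)\simeq\Z(\A_1\bt\A_2),\qquad \C\bt\C^\rev\simeq\Z(\C).
\end{equation}

\begin{definition}
Two non-degenerate braided fusion categories $\C$ and $\D$ are {\em Witt equivalent} if
$\C\bt\Z(\B_1)\simeq\D\bt\Z(\B_2)$ as braided categories for some fusion categories $\B_1,\B_2$.
\end{definition}

By \eqref{products} this is an equivalence relation, and the classes $[\C]$ form an abelian group
under $\bt$, with $[\C]^{-1}=[\C^\rev]$. This is the {\em Witt group}.

\begin{proposition}\label{cancel}
We have $[\C]=[\D]$ if and only if $\C\bt\D^\rev$ is braided equivalent to the center of a fusion
category.
\end{proposition}

\begin{proof}
Centers have trivial class, which proves one direction. Suppose that
$\C\bt\Z(\B_1)\simeq\D\bt\Z(\B_2)$, and put $\E=\C\bt\D^\rev$ and $\A=\D\bt\B_2$. By
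\eqref{products}, $\E\bt\Z(\B_1)\simeq\Z(\A)$. Let $M$ be a Lagrangian algebra of the factor
$\Z(\B_1)$. It is centralized by $\E$, so Proposition~\ref{count} gives a central functor
$\E\to\T_{11}$ with
\[
\FPdim(\T_{11})^2=\FPdim(\A)^2/\FPdim(\B_1)^2=\FPdim(\E).
\]
By Corollary~\ref{recognize}, $\E\simeq\Z(\T_{11})$.
\end{proof}

\begin{proposition}\label{reduce}
Let $A$ be a connected \'etale algebra in a non-degenerate category $\C$. Then $[\C]$ contains a
category of dimension $\FPdim(\C)/\FPdim(A)^2$.
\end{proposition}

\begin{proof}
Put $\A=\C_A$ and $F=F_A$. The lift $F'$ is fully faithful by Lemma~\ref{embed}, and we regard $\C$
as a subcategory of $\Z(\A)$. By Corollary~\ref{CA} and Lemma~\ref{dimA0},
$\FPdim(\A^0)=\FPdim(\C)/\FPdim(A)^2$.

Fix $V\in\A^0$. The isomorphisms $\sigma_{X,V}:F(X)\ot V\to V\ot F(X)$ are multiplicative in $X$ and
natural for morphisms from $\C$. Condition \eqref{A0} says that they are natural for $\eps$ as well.
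By \eqref{proj} they are natural for all morphisms $F(X)\to F(Y)$. Since $F$ is surjective, their
inverses extend uniquely to a half-braiding on $V$. This construction is natural and multiplicative
in $V$, so it lifts $\A^0$ to a fusion subcategory $\D\subset\Z(\A)$, which centralizes $\C$ by
construction.

Consider the braided functor $\C\bt\D\to\Z(\A)$. Let $X\in\C$ and $V\in\D$ be simple with
$\Hom(X\ot V,\be)\ne0$. Then $X$ is dual to $V$, so it centralizes $\C$, and hence $X\cong\be\cong V$.
Thus the functor is fully faithful. Both sides have dimension $\FPdim(\A)^2$, so it is an
equivalence. It follows that $\D$ is non-degenerate and $[\C]=[\D^\rev]$.
\end{proof}

\begin{remark}
For a module $V\in\C_A$, condition \eqref{A0} reads $\rho_Vc_{A,V}=\rho_Vc_{V,A}^{-1}$. So $\D^\rev$
is the category $\C_A^0$ of dyslectic modules of \cite{P}, and the proof also recovers the
equivalence $\Z(\C_A)\simeq\C\bt(\C_A^0)^\rev$ of \cite[Corollary 3.30]{DMNO}.
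\end{remark}

\subsection{Completely anisotropic representatives}

\begin{definition}
A non-degenerate braided fusion category is {\em completely anisotropic} if it has no connected
\'etale algebra other than $\be$.
\end{definition}

Reversing the braiding does not change which algebras are commutative, so it preserves this property.

\begin{theorem}[{\cite[Theorem 5.13]{DMNO}}]\label{aniso}
Every Witt class has a completely anisotropic representative, and any two such representatives are
braided equivalent.
\end{theorem}

\begin{proof}
A connected \'etale algebra $A\ne\be$ has $\FPdim(A)\ge2$. So if a representative is not completely
anisotropic, Proposition~\ref{reduce} replaces it by one whose dimension is at least four times
smaller. Dimensions are at least $1$, so this process stops. This proves existence.

Let $\C$ and $\D$ be completely anisotropic with $[\C]=[\D]$. By Proposition~\ref{cancel},
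$\C\bt\D^\rev\simeq\Z(\A)$ for some fusion category $\A$. The forgetful functor restricts to central
functors $F_1:\C\to\A$ and $F_2:\D^\rev\to\A$. Their algebras are trivial by
Lemma~\ref{dictionary}, so both are fully faithful by \eqref{proj}. Since
$\FPdim(\C)\FPdim(\D)=\FPdim(\A)^2$, both are equivalences.

Use them to transport the braidings of $\C$ and $\D$ to $\A$. On objects $V\cong F_1(X)$ and
$W\cong F_2(Y)$, the resulting maps $V\ot W\to W\ot V$ are $\sigma_{X,W}$ and $\sigma_{Y,V}^{-1}$.
They agree because $X$ and $Y$ centralize each other in $\Z(\A)$. Hence $F_2^{-1}F_1:\C\to\D$ is a
braided equivalence.
\end{proof}

\end{document}
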